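\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage[margin=1.4in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\inlinetitle}[1]{\textbf{#1.}}

\title{A Short Proof of the Optimal Rate for\\Non-Smooth Decentralized Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the minimization of an average of Lipschitz convex functions held by the
nodes of a gossip network. Scaman, Bach, Bubeck, Lee and Massouli\'e showed that the
optimal time to reach precision $\varepsilon$ is of order
$\frac{RL_\ell}{\varepsilon}\frac{\tau}{\sqrt\gamma}+(\frac{RL_\ell}{\varepsilon})^2$.
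Here $R$ bounds the feasible set, $L_\ell$ is the quadratic mean of the Lipschitz
constants, $\tau$ is the communication delay and $\gamma$ is the eigengap. We give a
short and self-contained proof of this theorem. The upper bound is attained by
\emph{two-clock averaging} (TCA), in which each node projects a weighted mean of its
latest subgradient step and its latest gossip step. With any number $N$ of the former
and any number $T$ of the latter, the error is at most
$RL_\ell\big(2/\sqrt N+1/(T\sqrt\gamma)\big)$. The analysis takes one page and consists
of Jensen's inequality and two telescoping sums. We also give a direct proof of the
matching lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}
In decentralized optimization, $n$ machines minimize $\bar f=\frac1n\sum_i f_i$, although
machine $i$ knows only $f_i$ and talks only to its neighbors. For Lipschitz convex $f_i$,
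the complexity of this task was determined in \cite{SBBLM18} (see also \cite{SBBLM19}).
The main theorem of that paper states that precision $\varepsilon$ can be reached in time
\begin{equation}\label{eq:rate}
O\bigg(\frac{RL_\ell}{\varepsilon}\frac{\tau}{\sqrt{\gamma}}
+\Big(\frac{RL_\ell}{\varepsilon}\Big)^2\bigg),
\end{equation}
and that no black-box procedure does better in the worst case
\cite[Theorems 5 and 3]{SBBLM18}. The upper bound is obtained there with the
\emph{multi-step primal-dual} algorithm (MSPD). Its proof passes to a saddle-point problem
and combines three outside results: the Chambolle--Pock theorem \cite{CP11}, used with
inexact proximal steps, a rate for the strongly convex subgradient method \cite{LSB12},
and Chebyshev acceleration of gossip \cite{SBBLM17}.

This paper proves the same complexity theorem with none of these tools. The difficulty is
that subgradients and gossip must be used at different frequencies, and either may be the
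more frequent. We give each of them its own clock, and let it see only the \emph{mean} of
the iterates produced since it was last used. The inequality that characterizes a
projection is convex in the iterate, so it survives this averaging. It then splits into a
sum over subgradient steps and a sum over gossip steps, and each sum telescopes without
reference to the other.

The assumptions, the cost model and the type of output are those of \cite{SBBLM18}, and the
constants in both bounds are at least as good. The algorithm attaining \eqref{eq:rate} is a
simpler relative of MSPD (Remark~\ref{rem:mspd}); we do not analyze MSPD itself. We also
leave aside the separate results of \cite{SBBLM18} under global regularity, where the
bounds do not match.

\inlinetitle{Related work}
The other proofs of rates of the form \eqref{eq:rate} that we know of rest on
\emph{sliding} \cite{Lan16}, in which an inner loop approximately solves the proximal
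subproblems of an outer method. Lan, Lee and Zhou \cite{LLZ20} introduced this approach for
networks, with a primal-dual outer method. One can instead apply the accelerated sliding
theorem of \cite{Lan16} to a penalized problem \cite{DG21,GRBDG20}. Recursive sliding
\cite{NG26} gives separate counts for several oracles by sorting them and nesting one loop
per oracle. Thus neither the rate nor the separation of the two costs is new here. Our
contribution is a proof with no subproblem, no gap function and no sequence of step sizes,
which treats all ratios $N/T$ at once.

Several of its ingredients come from earlier work. The gossip step is the extrapolated step
of \cite{CP11}, with the multiplier written as a running sum. Steps pulled toward two
centers are standard in sliding, and they appear with plain inner averages in Kovalev et
al.\ \cite{KBGF24}. Zhang and Jaillet \cite{ZJ25} update dual blocks at different rates,
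using mixtures of proximal terms and iterates aggregated over time, while subgradients stay
in an inner sliding loop. These two algorithms and that of \cite{LLZ20} are the closest to
ours. Adding one energy inequality for the nodes to one for the network is the viewpoint of
passivity-based analyses such as \cite{HCIL18}. Our lower bound is a shorter arrangement of
known constructions: the maximum function of \cite[Section 3.2.1]{Nes04}, a variant of the
chain of \cite{AS15}, and the weighted paths of \cite{SBBLM17,SBBLM18}.

\section{Distributed optimization setting}\label{sec:setting}

\inlinetitle{Optimization problem}
Let $\K\subset\R^d$ be closed and convex, with $0\in\K\subset B_2(R)$, the Euclidean ball of
radius $R$ about the origin. Each of the $n\ge2$ nodes of a connected graph holds a convex
function $f_i$. We write $\theta^*$ for a minimizer of $\bar f=\frac1n\sum_{i=1}^n f_i$ over
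$\K$.

\inlinetitle{Regularity assumption}
We work under the \emph{local regularity} of \cite{SBBLM18}. Each $f_i$ is $L_i$-Lipschitz,
and its oracle returns subgradients $\nabla f_i(\theta)$ of norm at most $L_i$. We set
$L_\ell=(\frac1n\sum_iL_i^2)^{1/2}$ and assume $R,L_\ell>0$.

\inlinetitle{Gossip}
A \emph{gossip matrix} is a symmetric positive semi-definite $W\in\R^{n\times n}$ whose
kernel is spanned by $\one=(1,\dots,1)^\top$ and whose off-diagonal entries vanish outside
the edges of the graph. Its \emph{eigengap} $\gamma$ is its smallest positive eigenvalue
divided by its largest. We rescale $W$ so that the largest eigenvalue is $1$. Local vectors
are stored as the columns of a matrix $X=(x_1,\dots,x_n)\in\R^{d\times n}$, and one round of
gossip computes $XW$ in time $\tau\ge0$.

\inlinetitle{Black-box procedures}
At time $0$, every node holds only the zero vector. Node $i$ acquires further vectors
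through finitely many operations of three kinds:
\begin{enumerate}
\item it forms a linear combination of vectors that it holds, at no cost;
\item it obtains $\nabla f_i(\theta)$, for a vector $\theta$ that it held one unit of time
earlier;
\item it receives a vector that a neighbor held $\tau$ units of time earlier.
\end{enumerate}
Let $\mathcal M_t$ be the span of all vectors held in the network at time $t$. This class
contains the procedures of \cite{SBBLM18}. As in that paper, projections onto $\K$ are not
charged. For $\K=B_2(R)$, the set used in the lower bound, a projection is a rescaling and
hence an operation of the first kind.

\section{Decentralized optimization under local regularity}\label{sec:decentr}

\subsection{Optimal convergence rate}
The following statement implies \cite[Theorem 3]{SBBLM18}, where the constant is $1/108$.
The hard functions depend on the horizon $t$, as they do in the proof given there.

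\begin{theorem}\label{th:lb}
Let $L_\ell,R,\tau>0$ and $\gamma\in(0,1]$. There is a graph with a gossip matrix of
eigengap $\gamma$ that has the following property. For each
$0\le t<\frac{d-2}{2}\min\{\tau/\sqrt\gamma,1\}$, there are convex $L_\ell$-Lipschitz
functions $f_i$ on $\R^d$, with subgradient oracles, such that for every black-box procedure
and every $\theta\in\mathcal M_t$,
\begin{equation}\label{eq:lb}
\bar f(\theta)-\min_{B_2(R)}\bar f\ \ge\ \frac{RL_\ell}{9}
\sqrt{\frac1{(1+t\sqrt\gamma/\tau)^2}+\frac1{1+t}}\,.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lb}.
\end{proof}

In large dimension, a precision $\varepsilon$ therefore requires both
$1+t\sqrt\gamma/\tau\ge RL_\ell/(9\varepsilon)$ and $1+t\ge(RL_\ell/(9\varepsilon))^2$. For
$\varepsilon\le RL_\ell/18$, this forces $t$ to be at least a constant times the expression
in \eqref{eq:rate}. The bound covers the output of each node, and also averages of outputs
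over the network.

\subsection{Optimal decentralized algorithm}
Let $F(X)=\frac1n\sum_if_i(x_i)$, let $\nabla F(X)$ be the matrix with columns
$\nabla f_i(x_i)$, and let $\Pi$ project each column onto $\K$.

Algorithm~\ref{alg:tca} cuts the ticks $s=1,\dots,NT$ into consecutive blocks in two ways.
The computation clock uses $N$ blocks of length $T$, and $Z_k$ is the mean iterate over its
$k$-th block. The communication clock uses $T$ blocks of length $N$, and $V_r$ is the mean
iterate over its $r$-th block. When a clock starts a block, it makes a proposal from the
mean over its previous block: a subgradient step $A_k$, or a gossip step $B_r$. The iterate
is the projection of a weighted mean of the two current proposals.

\begin{algorithm}[t]
\caption{two-clock averaging (TCA)}\label{alg:tca}
\begin{algorithmic}[1]
\REQUIRE integers $N,T\ge1$, weights $\alpha=2L_\ell\sqrt N/R$ and
$\beta=L_\ell/(R\sqrt\gamma)$
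\STATE $Z_0=V_0=S_0=0$
\FOR{$s=1$ to $NT$}
\STATE $k=\lceil s/T\rceil$, \ $r=\lceil s/N\rceil$
\STATE if $k$ is new: \ $A_k=Z_{k-1}-\frac1\alpha\nabla F(Z_{k-1})$
\hfill (one subgradient per node)
\STATE if $r$ is new: \ $B_r=V_{r-1}-(V_{r-1}+S_{r-1})W$ \hfill (one gossip round)
\STATE $X_s=\Pi\big(\frac{\alpha A_k+\beta B_r}{\alpha+\beta}\big)$
\STATE if $s=kT$: \ $Z_k=\frac1T(X_{s-T+1}+\dots+X_s)$
\STATE if $s=rN$: \ $V_r=\frac1N(X_{s-N+1}+\dots+X_s)$, \ $S_r=S_{r-1}+V_r$
\ENDFOR
\STATE \textbf{return} $\bar\theta$, the mean of the columns of
$\bar X=\frac1{NT}\sum_sX_s$
\end{algorithmic}
\end{algorithm}

Each node computes $N$ subgradients. Since $B_1=0$, only $T-1$ gossip rounds are needed, so
the running time is at most $N+(T-1)\tau$. The ticks are only bookkeeping: $X_s$ changes
only when $k$ or $r$ does, so each node performs at most $N+T-1$ projections.

\begin{theorem}\label{th:error}
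Under local regularity, for every gossip matrix and all $N,T\ge1$, the output of
Algorithm~\ref{alg:tca} lies in $\K$ and satisfies
\begin{equation}\label{eq:error}
\bar f(\bar\theta)-\bar f(\theta^*)\ \le\
RL_\ell\Big(\frac2{\sqrt N}+\frac1{T\sqrt\gamma}\Big).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ub}.
\end{proof}

Balancing the two terms gives the main theorem.

\begin{theorem}\label{th:main}
Under local regularity, Algorithm~\ref{alg:tca} with
$N=\lceil(4RL_\ell/\varepsilon)^2\rceil$ and
$T=\lceil2RL_\ell/(\varepsilon\sqrt\gamma)\rceil$ has error at most $\varepsilon$ and runs
in time at most
\begin{equation}\label{eq:time}
\frac{2RL_\ell}{\varepsilon}\frac{\tau}{\sqrt\gamma}
+\bigg\lceil\Big(\frac{4RL_\ell}{\varepsilon}\Big)^2\bigg\rceil.
\end{equation}
The rate \eqref{eq:rate} is thus attained, and it is optimal by Theorem~\ref{th:lb}.
\end{theorem}
\begin{proof}
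Each of the two terms of \eqref{eq:error} is at most $\varepsilon/2$, and $N+(T-1)\tau$ is at
most \eqref{eq:time}. This is \eqref{eq:rate} when $\varepsilon\le RL_\ell$. For larger
$\varepsilon$, the starting point $0$ is already accurate enough.
\end{proof}

The bound \eqref{eq:time} never exceeds the explicit bound
$\lceil4RL_\ell/\varepsilon\rceil\tau/\sqrt\gamma+\lceil4RL_\ell/\varepsilon\rceil^2$ stated
for MSPD in \cite[Remark 3]{SBBLM18}.

\begin{remark}\label{rem:mspd}
When $N=MT$ for an integer $M$, TCA makes $M$ subgradient steps per gossip round, and
$V_r$ plays the role of a proximal step centered at $B_r$. This is the primal-dual scheme
underlying MSPD, with a different inner solver and with plain gossip. When $T>N$, the roles
are exchanged and several gossip rounds share one subgradient, as they do in MSPD through
Chebyshev polynomials. The proof does not distinguish between these cases.
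\end{remark}

\begin{remark}\label{rem:local}
As for MSPD, the output is an average over time and over the network, which a final gossip
phase can spread to the nodes \cite[Remark 3]{SBBLM18}. Without that phase, the columns
$\bar x_i$ of $\bar X$, which are known locally, already satisfy
\[
\frac1n\sum_{i=1}^n\bar f(\bar x_i)-\bar f(\theta^*)\ \le\
RL_\ell\Big(\frac2{\sqrt N}+\frac5{2T\sqrt\gamma}\Big).
\]
This is shown at the end of Appendix~\ref{app:ub}.
\end{remark}

\section{Conclusion}
The optimal rate for non-smooth decentralized optimization follows from one projection
inequality, averaged along two clocks. The computation clock contributes the term in
$1/\sqrt N$ and never involves the network. The communication clock never involves the
functions, and it produces a penalty on disagreement that grows linearly with $T$. Trading
this penalty against the Lipschitz constant gives the term in $1/(T\sqrt\gamma)$, with no
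accelerated gossip. The argument uses a fixed symmetric $W$, and we do not know whether an
equally short one exists for the time-varying networks of \cite{KBGF24}.

\appendix

\section{Proof of the lower bound (Theorem~\ref{th:lb})}\label{app:lb}
Write $L=L_\ell$, $p=1/(1+t\sqrt\gamma/\tau)$ and $q=1/\sqrt{1+t}$. We build one instance
with error at least $RLq$ and another with error at least $RLp/8$. The harder of the two
gives \eqref{eq:lb}, because $\sqrt{p^2+q^2}\le\sqrt{65}\max\{p/8,q\}$ and $\sqrt{65}<9$.
Let $E_j$ be the span of the first $j$ coordinate vectors $e_1,\dots,e_j$, with $E_0=\{0\}$.

\inlinetitle{The network}
We need a gossip matrix of eigengap $\gamma$ and two groups of $m\ge n/4$ nodes each, at
distance $D\ge1/(2\sqrt\gamma)$. If $\gamma>1/3$, take a triangle, any symmetric $W$ with
eigenvalues $0,\gamma,1$ and $W\one=0$, and two single nodes as the groups.

If $\gamma\le1/3$, choose $n\ge3$ with $\tan^2\frac\pi{2n+2}<\gamma\le\tan^2\frac\pi{2n}$.
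The Laplacian of the path on $n$ nodes has eigenvalues $4\sin^2\frac{j\pi}{2n}$ for
$0\le j<n$, so its eigengap is $\tan^2\frac\pi{2n}$. As the weight of one edge decreases to
$0$, the eigengap varies continuously and tends to $0$, so some positive weight gives
exactly $\gamma$. The groups are the first and the last
$m=\lfloor\frac{n+1}3\rfloor\ge\frac n4$ nodes. Then $D=n+1-2m\ge\frac{n+1}3$, and
$\sqrt\gamma>\frac{\pi}{2n+2}\ge\frac1{2D}$.

\inlinetitle{Computation}
Let $k=\lfloor t\rfloor+1\le d$, and give every node the function
$L\max_{1\le j\le k}\theta_j$. The oracle returns $Le_j$ for the smallest maximizing index
$j$, so it maps $E_j$ into $E_{j+1}$ for all $j<k$. By induction on the operations, a vector
held at time $u\le t$ lies in $E_{\lfloor u\rfloor}$. Hence each $\theta\in\mathcal M_t$ has
$\theta_k=0$ and $\bar f(\theta)\ge0$. At the point
$-\frac{R}{\sqrt k}(e_1+\dots+e_k)\in B_2(R)$, the value is $-RL/\sqrt k\le-RLq$.

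\inlinetitle{Communication}
Let $k=\lfloor t/(D\tau)\rfloor+2$, so that $k\le2/p<d$. Define
\[
h_1(\theta)=|\theta_1-R/\sqrt k|,\qquad
h_j(\theta)=|\theta_j-\theta_{j-1}|\quad(2\le j\le k).
\]
Each node of the first group holds $\frac L{\sqrt k}\sum_{j\text{ odd}}h_j$, each node of the
second holds $\frac L{\sqrt k}\sum_{j\text{ even}}h_j$, and the other nodes hold $0$. In
either sum, each of the first $k$ coordinates occurs at most once, so these functions are
$L$-Lipschitz. The oracle differentiates term by term, with $\operatorname{sign}(0)=0$. For
$1\le j\le k$, it therefore maps $E_{j-1}$ into $E_j$, and into $E_{j-1}$ itself at a node
that does not hold $h_j$.

We claim that, for $1\le j\le k$, a node at distance $\rho$ from the group holding $h_j$ has
only vectors of $E_{j-1}$ at times strictly before $((j-1)D+\rho)\tau$. We use induction on
the operations, for all $j$ at once.
\begin{itemize}
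\item Linear combinations stay in $E_{j-1}$.
\item A received vector was held $\tau$ earlier by a node at distance at least $\rho-1$, so
it lies in $E_{j-1}$.
\item If $\rho>0$, the node does not hold $h_j$, and its subgradients stay in $E_{j-1}$.
\item If $\rho=0$, the time is less than $(j-1)D\tau$, so $j\ge2$. The node is at distance at
least $D$ from the group holding $h_{j-1}$. Its query thus lies in $E_{j-2}$, and the
subgradient lies in $E_{j-1}$.
\end{itemize}
Since $t<(k-1)D\tau$, the claim with $j=k$ shows that each $\theta\in\mathcal M_t$ has
$\theta_k=0$. By the triangle inequality,
\[
\bar f(\theta)=\frac mn\frac L{\sqrt k}\sum_{j=1}^kh_j(\theta)
\ \ge\ \frac14\frac L{\sqrt k}\frac R{\sqrt k}\ \ge\ \frac{RLp}8 .
\]
Finally, $\bar f$ vanishes at $\frac R{\sqrt k}(e_1+\dots+e_k)\in B_2(R)$. \qed

\section{Proof of the convergence rate of TCA (Theorem~\ref{th:error})}\label{app:ub}
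Write $L=L_\ell$ and equip $\R^{d\times n}$ with $\ip XY=\frac1n\sum_ix_i^\top y_i$. For this
inner product, $\nabla F(X)$ is a subgradient of $F$ of norm at most $L$, and $F$ is
$L$-Lipschitz on $\K^n$ by Cauchy--Schwarz. For a positive semi-definite $P$, set
$\ip XY_P=\ip{XP}Y$ and $\|X\|_P^2=\ip XX_P$. Expanding the squares gives
\begin{equation}\label{eq:three}
2\ip{X-Y}{X-Y'}_P=\|X-Y'\|_P^2-\|Y-Y'\|_P^2+\|X-Y\|_P^2 .
\end{equation}
Let $U=\theta^*\one^\top$, so that $\|U\|\le R$, $UW=0$ and $F(U)=\bar f(\theta^*)$. The
matrices $X_s,Z_k,V_r$ lie in $\K^n$, and $\bar X=\frac1N\sum_{k=1}^NZ_k=S_T/T$.

\inlinetitle{Separating the clocks}
Since $X_s$ is a projection onto $\K^n$ and $U\in\K^n$,
\[
\alpha\ip{X_s-A_k}{X_s-U}+\beta\ip{X_s-B_r}{X_s-U}\le0,
\qquad k=\lceil s/T\rceil,\ r=\lceil s/N\rceil .
\]
Both terms are convex functions of $X_s$. Average over $s$, and apply Jensen's inequality to
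the first term on each block where $k$ is constant, and to the second on each block where
$r$ is constant. This gives
\begin{equation}\label{eq:split}
\frac\alpha N\sum_{k=1}^N\ip{Z_k-A_k}{Z_k-U}
+\frac\beta T\sum_{r=1}^T\ip{V_r-B_r}{V_r-U}\ \le\ 0 .
\end{equation}

\inlinetitle{The computation clock}
Let $G_k=\nabla F(Z_{k-1})$ and $\Delta_k=\|Z_k-Z_{k-1}\|$. By convexity and the Lipschitz
property,
\[
\ip{G_k}{Z_k-U}\ \ge\ F(Z_{k-1})-F(U)-L\Delta_k\ \ge\ F(Z_k)-F(U)-2L\Delta_k .
\]
Now $\alpha(Z_k-A_k)=G_k+\alpha(Z_k-Z_{k-1})$. Using \eqref{eq:three} with $P=I$ and
$\frac\alpha2\Delta_k^2-2L\Delta_k\ge-2L^2/\alpha$, we obtain
\[
\alpha\ip{Z_k-A_k}{Z_k-U}\ \ge\ F(Z_k)-F(U)-\frac{2L^2}\alpha
+\frac\alpha2\big(\|Z_k-U\|^2-\|Z_{k-1}-U\|^2\big).
\]
The last term telescopes from $Z_0=0$. As $F$ is convex, the first term of \eqref{eq:split}
is at least
\begin{equation}\label{eq:comp}
F(\bar X)-F(U)-\frac{2L^2}\alpha-\frac{\alpha R^2}{2N}
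\ =\ F(\bar X)-F(U)-\frac{2RL}{\sqrt N}.
\end{equation}

\inlinetitle{The communication clock}
By the definition of $B_r$ and $S_r$, we have $V_r-B_r=(V_r-V_{r-1})(I-W)+S_rW$. Since $UW=0$
and $V_r=S_r-S_{r-1}$,
\[
\ip{V_r-B_r}{V_r-U}=\ip{V_r-V_{r-1}}{V_r-U}_{I-W}+\ip{S_r-S_{r-1}}{S_r}_W .
\]
Both $I-W$ and $W$ are positive semi-definite, so by \eqref{eq:three} this is at least
\[
\tfrac12\big(\|V_r-U\|_{I-W}^2-\|V_{r-1}-U\|_{I-W}^2\big)
+\tfrac12\big(\|S_r\|_W^2-\|S_{r-1}\|_W^2\big).
\]
This telescopes from $V_0=S_0=0$ to $S_T=T\bar X$. The second term of \eqref{eq:split} is
therefore at least
\begin{equation}\label{eq:comm}
\frac{\beta T}2\|\bar X\|_W^2-\frac{\beta R^2}{2T}.
\end{equation}

\inlinetitle{Combining the bounds}
Let $\delta=\|\bar X-\bar\theta\one^\top\|$. The rows of $\bar X-\bar\theta\one^\top$ are
orthogonal to $\one$, so $\|\bar X\|_W^2\ge\gamma\delta^2$. Moreover, $\bar\theta\in\K$ and
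$\bar f(\bar\theta)=F(\bar\theta\one^\top)\le F(\bar X)+L\delta$. Inserting \eqref{eq:comp}
and \eqref{eq:comm} in \eqref{eq:split} yields
\[
\bar f(\bar\theta)-\bar f(\theta^*)\ \le\ \frac{2RL}{\sqrt N}+\frac{\beta R^2}{2T}
+L\delta-\frac{\beta T\gamma}2\delta^2
\ \le\ \frac{2RL}{\sqrt N}+\frac{\beta R^2}{2T}+\frac{L^2}{2\beta T\gamma}.
\]
With $\beta=L/(R\sqrt\gamma)$, each of the last two terms equals $RL/(2T\sqrt\gamma)$. This
proves \eqref{eq:error}. \qed

For Remark~\ref{rem:local}, note that $\bar f$ is $L$-Lipschitz, so
$\frac1n\sum_i\bar f(\bar x_i)\le\bar f(\bar\theta)+L\delta$. In the last display, $L\delta$
then becomes $2L\delta$, and the final term becomes
$2L^2/(\beta T\gamma)=2RL/(T\sqrt\gamma)$.

\end{document}
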